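\documentclass[11pt, oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\floor}[1]{\lfloor#1\rfloor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{The higher order Bourgain bound: a short proof and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37A05, 37A30}
\keywords{Wiener-Wintner averages, multiple recurrence, return times, Cauchy-Schwarz-Gowers inequality}

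\begin{document}

\begin{abstract}
We give a short proof of the estimate of Assani, Folks, and Moore that controls multiple ergodic averages by higher order Wiener-Wintner averages. One change of variables treats any number of functions at once, so we need neither Bourgain's bound on double recurrence nor the van der Corput induction built on it. For three or more functions, the proof also raises the exponent $2/3$ in the estimate to the optimal value $1$. The same inequality, applied on a product space, yields the pointwise convergence, uniform Wiener-Wintner, and return times theorems for higher order Wiener-Wintner systems.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

\subsection{Background and contents}

Fix an invertible measure-preserving system $(X,\mathcal F,\mu,T)$, distinct nonzero integers $a_1,\dots,a_J$, and bounded functions $f_1,\dots,f_J$. We study the multiple recurrence averages
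\begin{equation}\label{avg}
A_N:=\frac1N\sum_{n=1}^N\prod_{j=1}^J f_j\circ T^{a_jn}\, ,
\end{equation}
which go back to Furstenberg \cite{Fur}. They converge in norm by the theorems of Host and Kra \cite{HK} and Ziegler \cite{Zie}. Almost everywhere convergence was proved for $J=2$ by Bourgain \cite{Bou}, and has recently been announced for mixing systems and $a_j=j$ in \cite{OAI}.

Bourgain's argument opens with a bound on the norm of a double recurrence average in terms of the Wiener-Wintner (WW) quantity
\[
w_N(f):=\norm{\sup_{t\in\R}\left|\frac1N\sum_{n=1}^N e^{2\pi int}f\circ T^n\right|}_1 .
\]
Assani \cite{Assani} saw that this bound already gives pointwise convergence when $w_N(f)$ decays polynomially for sufficiently many $f$. Assani, Folks, and Moore \cite{AFM} carried that approach to every $J$. To state their central estimate, write $H:=\floor{\sqrt N}$ and $[H]:=\{1,\dots,H\}$. Put $\Delta_h f:=f\cdot\overline{f\circ T^h}$ for $h\in\Z$, and $\Delta_h:=\Delta_{h_1}\cdots\Delta_{h_k}$ for $h\in\Z^k$.

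\begin{theorem}[Higher order Bourgain bound, {\cite[Theorem 5.6]{AFM}}]\label{t:AFM}
Let $J\ge3$ and $k=J-2$. There are constants $C$ and $N_0$, depending only on $a_1,\dots,a_J$, such that whenever $\max_j\norm{f_j}_\infty\le1$ and $N\ge N_0$,
\[
\norm{A_N}_1\le C\left(\frac1{H^{1/2^k}}+\Bigg(\frac1{H^k}\sum_{h\in[H]^k}w_N(\Delta_hf_1)^{2/3}\Bigg)^{1/2^k}\right).
\]
\end{theorem}

The proof in \cite{AFM} has three stages. The first is the double recurrence bound \cite[Appendix C]{AFM}, which uses a lemma comparing the WW averages of $T^a$ and $T$, and a smoothing parameter optimized in two cases. That optimization produces the exponent $2/3$. The second stage reaches $J=3$ by the van der Corput inequality, and the third is an induction on $J$. The uniform WW theorem of \cite{AFM} takes another van der Corput argument, and the return times theorem takes a second induction \cite[\S8]{AFM}. Folks \cite{Folks} later used Theorem \ref{t:AFM}, together with a reverse inequality, to obtain further stability and convergence results.

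\subsection{Goals and outline}

Our aim is to prove Theorem \ref{t:AFM} directly, and in a stronger form. Define
\[
D_N^k(f):=\Bigg(\frac1H+\frac1{H^k}\sum_{h\in[H]^k}w_N(\Delta_hf)\Bigg)^{1/2^k}\quad(k\ge1),
\qquad D_N^0(f):=w_N(f)^{2/3}\, .
\]

\begin{theorem}\label{t:main}
Let $J\ge2$ and $\max_j\norm{f_j}_\infty\le1$. For every $N\in\N$,
\[
\norm{A_N}_1\le \big(2J+256\max_j|a_j|\big)\,D_N^{J-2}(f_1)\, .
\]
\end{theorem}

Since $w_N(\Delta_hf_1)\le1$ and $\xi\mapsto\xi^{1/2^k}$ is subadditive, this implies Theorem \ref{t:AFM} with $N_0=1$. The case $J=2$ is the double recurrence bound, which here is a by-product of the proof.

The idea is to write the time variable as $n=n_1+\dots+n_J$. After a shift of the base point, every function other than $f_1$ omits one of the $n_i$. Cauchy-Schwarz removes all but two of these functions, and Parseval's identity removes the last two. This bounds smoothed averages over all intervals of length at most $N$. Because it does so for all intervals, the smoothing error can be absorbed into the quantity being estimated, and there is nothing to optimize.

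The tools are classical. The change of variables and Lemma \ref{l:csg} come from the generalized von Neumann inequalities of Gowers \cite{Gow} and Green and Tao \cite{GT}; see Tao \cite{Tao} and Host \cite{Host} for commuting transformations. Lemma \ref{l:parseval} is the usual bound for a Hankel form, and Parseval's identity has the same role in \cite{Bou,AFM}. Lemma \ref{l:interval} adapts the absorption argument that compares first and second differences of H\"older functions (cf.\ \cite{Zyg}). The summation argument in Theorem \ref{t:pointwise} is that of \cite{Assani,AFM}. Our contribution is the way these are combined, which shortens the proof, improves the exponent, and makes the return times estimate a case of the same inequality.

The paper is arranged as follows:
\begin{itemize}
\item \S\ref{s:prelim} fixes notation and proves the three lemmas.
\item \S\ref{s:bound} proves Theorem \ref{t:main}. Nothing is quoted from the literature in that proof.
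\item \S\ref{s:pointwise} derives the convergence theorems of \cite[\S5 and \S8]{AFM}. For examples of WW systems, which we do not revisit, see \cite[\S4 and \S7]{AFM}.
\end{itemize}

\section{Preliminaries}\label{s:prelim}

\subsection{Notation and conventions}

All measure spaces are probability spaces. A function is \emph{$1$-bounded} if it is measurable and has modulus at most $1$ everywhere. We write $e(t):=e^{2\pi it}$, and $\E_{n\in A}$ for the average over a nonempty finite set $A$, whose cardinality is $\#A$. An \emph{interval} is a nonempty finite set of consecutive integers. With $V_k:=\{0,1\}^k$, $|\eta|:=\sum_i\eta_i$, and $c$ denoting complex conjugation, we have
\[
\Delta_hf=\prod_{\eta\in V_k}c^{|\eta|}f\circ T^{h\cdot\eta}\qquad(h\in\Z^k)\, .
\]
When $k=0$, an average over $k$-tuples has a single term and $\Delta_hf=f$.

Conjugating $g$, or composing it with a power of $T$, does not change $w_N(g)$. Since $\Delta_{-m}g=\overline{\Delta_mg}\circ T^{-m}$ for $m\in\Z$, it follows that
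\begin{equation}\label{even}
w_N(\Delta_hf)\text{ depends on $h$ only through }(|h_1|,\dots,|h_k|)\, .
\end{equation}

\subsection{Three estimates}

For $p^0,p^1\in P^k$ and $\eta\in V_k$, write $p^\eta:=(p_1^{\eta_1},\dots,p_k^{\eta_k})$.

\begin{lemma}[Cauchy-Schwarz-Gowers]\label{l:csg}
Let $\Omega$ be a probability space, $P$ a nonempty finite set, and $k\ge0$. Let $F,\Phi_1,\dots,\Phi_k$ be $1$-bounded on $\Omega\times P^k$, where $\Phi_i(\omega,p)$ does not depend on $p_i$. Then
\[
\left|\E_{p\in P^k}\int F\prod_{i=1}^k\Phi_i\,d\omega\right|^{2^k}
\le\left|\E_{p^0,p^1\in P^k}\int\prod_{\eta\in V_k}c^{|\eta|}F(\omega,p^\eta)\,d\omega\right| .
\]
\end{lemma}

\begin{proof}
The case $k=0$ is trivial. For $k\ge1$, take $\Phi_1$ outside the average in $p_1$. By Cauchy-Schwarz,
\[
\left|\E_p\int F\prod_{i\ge1}\Phi_i\,d\omega\right|^2\le\E_{p_2,\dots,p_k}\int\left|\E_{p_1}F\prod_{i\ge2}\Phi_i\right|^2d\omega\, .
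\]
Expanding the square gives an average of the original form, with $k-1$ variables, over the space $\Omega\times P^2$. In it, each function $G$ has been replaced by $G|_{p_1=p_1^0}\cdot\overline{G|_{p_1=p_1^1}}$. Now repeat.
\end{proof}

\begin{lemma}[Parseval]\label{l:parseval}
Let $b,b',B$ be integers with $1\le|b|,|b'|\le B$, and let $I,I'$ be intervals with $\#I'\le\#I\le N$. If $g(x)$, $\alpha(x,u)$, and $\beta(x,v)$ are $1$-bounded, then
\[
\int\left|\E_{u\in I,\,v\in I'}\;g(T^{bu+b'v}x)\,\alpha(x,u)\,\beta(x,v)\right|d\mu(x)\le 2B\,\frac{N}{\#I'}\,w_N(g)\, .
\]
\end{lemma}

\begin{proof}
The integers $bu+b'v$ lie in an interval $Q$ with $\#Q=2BN$. Put $G_x(t):=\sum_{m\in Q}g(T^mx)e(mt)$. The average inside the absolute value equals
\[
\int_0^1G_x(t)\,\big(\E_{u\in I}\,\alpha(x,u)e(-but)\big)\big(\E_{v\in I'}\,\beta(x,v)e(-b'vt)\big)\,dt\, .
\]
As $b,b'\ne0$, each of the two bracketed factors has $L^2(dt)$-norm at most $(\#I')^{-1/2}$. So this integral has modulus at most $\sup_t|G_x(t)|/\#I'$. Cutting $Q$ into $2B$ translates of $[N]$ gives $\int\sup_t|G_x(t)|\,d\mu\le2BN\,w_N(g)$.
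\end{proof}

\begin{lemma}[Removing the smoothing]\label{l:interval}
Let $\kappa:\Z\to\C$ be bounded, and suppose that
\[
\left|\E_{u\in I,\,v\in I'}\,\kappa(u+v)\right|\le\varepsilon\,(N/\#I')^{2/3}
\]
for all intervals $I,I'$ with $\#I'\le\#I\le N$. Then $|\E_{n\in[N]}\kappa(n)|\le32\varepsilon$.
\end{lemma}

\begin{proof}
Let $M<\infty$ be the least constant such that $|\sum_I\kappa|\le M(\#I)^{1/3}$ for all intervals with $\#I\le N$. Given such an $I$, put $\ell:=\#I$ and $I':=\{0,\dots,\floor{\ell/64}\}$, so that $\ell/64\le\#I'\le\ell$. For $v\in I'$, the sums of $\kappa$ over $I$ and over $I+v$ differ by two sums of $v$ consecutive terms, hence by at most $2M(\ell/64)^{1/3}=M\ell^{1/3}/2$. Averaging over $v$ gives
\[
\Big|\sum_I\kappa\Big|\le\tfrac12M\ell^{1/3}+\ell\,\varepsilon\,(64N/\ell)^{2/3}
=\big(\tfrac12M+16\,\varepsilon N^{2/3}\big)\ell^{1/3}\, .
\]
Therefore $M\le32\,\varepsilon N^{2/3}$, and we conclude by taking $I=[N]$.
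\end{proof}

\section{The bound on multiple recurrence}\label{s:bound}

We first illustrate the change of variables on triple recurrence. For $n=p+u+v$, invariance of $\mu$ gives
\begin{multline*}
\int\varphi\cdot f_1\circ T^n\cdot f_2\circ T^{2n}\cdot f_3\circ T^{3n}\,d\mu\\
=\int f_1\circ T^{p-u-2v}\cdot\varphi\circ T^{-2u-3v}\cdot f_2\circ T^{2p-v}\cdot f_3\circ T^{3p+u}\,d\mu\, .
\end{multline*}
Only $f_1$ involves all three variables. Lemma \ref{l:csg} in the variable $p$ removes $\varphi$, and Lemma \ref{l:parseval} in the variables $u,v$ removes $f_2$ and $f_3$.

For the general case we use commuting transformations. This does not lengthen the proof, and it will give the return times theorem as well.

\begin{proposition}\label{p:key}
Let $k\ge0$, let $b_1,\dots,b_{k+2}$ be nonzero integers, and put $B:=\max_i|b_i|$. Let $T,R_1,\dots,R_{k+2}$ be commuting invertible measure-preserving transformations of $(X,\mu)$. Let $f,\varphi_1,\dots,\varphi_{k+2}$ be $1$-bounded, with $f\circ R_i=f\circ T^{b_i}$ for every $i$, and set
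\[
\kappa(n):=\int f\prod_{i=1}^{k+2}\varphi_i\circ R_i^{-n}\,d\mu\qquad(n\in\Z)\, .
\]
Then $|\E_{n\in[N]}\kappa(n)|\le(2k+128B)\,D_N^k(f)$ for every $N\in\N$.
\end{proposition}

\begin{proof}
For $\mathbf n\in\Z^{k+2}$, composing the integrand with $R_1^{n_1}\cdots R_{k+2}^{n_{k+2}}$ gives
\begin{equation}\label{change}
\kappa(n_1+\dots+n_{k+2})=\int f\circ T^{b\cdot\mathbf n}\prod_{i=1}^{k+2}\Phi_i\,d\mu\, ,
\qquad\Phi_i:=\varphi_i\circ\prod_{l\ne i}(R_lR_i^{-1})^{n_l}\, ,
\end{equation}
and $\Phi_i$ does not depend on $n_i$. Put
\[
P:=\{0,\dots,\floor{H/B}\}\, ,\qquad\tilde\kappa(n):=\E_{p\in P^k}\,\kappa(n+p_1+\dots+p_k)\, .
\]

Let $I,I'$ be intervals with $\#I'\le\#I\le N$, and average \eqref{change} over $\mathbf n=(p,u,v)\in P^k\times I\times I'$. We apply Lemma \ref{l:csg} with $\Omega=X\times I\times I'$ and $F=(f\circ T^{b\cdot\mathbf n})\,\Phi_{k+1}\Phi_{k+2}$. For fixed $p^0,p^1\in P^k$, set $h_i:=b_i(p_i^1-p_i^0)$ and $m:=\sum_{i\le k}b_ip_i^0$. Then
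\[
\prod_{\eta\in V_k}c^{|\eta|}F(x,u,v,p^\eta)=(\Delta_hf)\big(T^{m+b_{k+1}u+b_{k+2}v}x\big)\,\alpha(x,u)\,\beta(x,v)\, ,
\]
where the $1$-bounded functions $\alpha$ and $\beta$ collect the copies of $\Phi_{k+2}$ and $\Phi_{k+1}$, respectively. Lemma \ref{l:parseval}, with $g=(\Delta_hf)\circ T^m$, now gives
\begin{equation}\label{smooth}
\left|\E_{u\in I,\,v\in I'}\,\tilde\kappa(u+v)\right|^{2^k}\le2B\delta\,\frac N{\#I'}\, ,
\qquad\delta:=\E_{p^0,p^1\in P^k}\,w_N(\Delta_hf)\, .
\end{equation}

Suppose $k\ge1$. Since $2^{-k}\le2/3$ and $N/\#I'\ge1$, Lemma \ref{l:interval} applies to $\tilde\kappa$ with $\varepsilon=(2B\delta)^{1/2^k}$. The averages of $\kappa$ and $\tilde\kappa$ over $[N]$ differ by at most $2kH/N\le2k/H$. Hence
\begin{equation}\label{almost}
|\E_{n\in[N]}\kappa(n)|\le 2k/H+32\,(2B\delta)^{1/2^k}\, .
\end{equation}
For uniformly chosen $p^0,p^1$, the numbers $|h_i|$ are independent and lie in $\{0,\dots,H\}$. Each takes any given value with probability at most $2/\#P\le2B/H$. Also, at most $2^kH^{k-1}$ points of $\{0,\dots,H\}^k$ have a zero coordinate. By \eqref{even} and $w_N(\Delta_hf)\le1$,
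\[
\delta\le(2B)^k\Big(\frac{2^k}H+\E_{h\in[H]^k}\,w_N(\Delta_hf)\Big)\le(4B)^k\,D_N^k(f)^{2^k}\, .
\]
Insert this in \eqref{almost}. The claim follows because $1/H\le D_N^k(f)$ and $k+1\le2^k$.

If $k=0$, then $\tilde\kappa=\kappa$ and $\delta=w_N(f)$. The left side of \eqref{smooth} is at most $1$, and $\min(1,\xi)\le\xi^{2/3}$. So Lemma \ref{l:interval} applies with $\varepsilon=(2B\delta)^{2/3}$, which gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Choose a $1$-bounded $\varphi$ with $\varphi A_N=|A_N|$. Composing the $n$-th integrand with $T^{-a_1n}$, we obtain
\[
\norm{A_N}_1=\E_{n\in[N]}\int f_1\cdot\varphi\circ T^{-a_1n}\prod_{j=2}^Jf_j\circ T^{-(a_1-a_j)n}\,d\mu\, .
\]
Apply Proposition \ref{p:key} with $k=J-2$, $b_1=a_1$, $b_j=a_1-a_j$ for $j\ge2$, and $R_j=T^{b_j}$.
\end{proof}

\begin{remark}
For $J\ge3$, Theorem \ref{t:main} also holds with $\norm{A_N}_2$ on the left. Indeed, when $k\ge1$, the function $\varphi_1$ enters only through the bound $|\kappa|\le1$ and the first Cauchy-Schwarz step of Lemma \ref{l:csg}. Both need only $\norm{\varphi_1}_2\le1$, so we may take $\varphi=\overline{A_N}/\norm{A_N}_2$ when $A_N\neq0$.
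\end{remark}

\begin{remark}
For $k\ge1$, one cannot replace $w_N(\Delta_hf_1)$ by $w_N(\Delta_hf_1)^\theta$ with $\theta>1$, whatever the constant. Take $f_1$ to be a constant $\lambda\in(0,1)$ and the other functions to be $1$. Letting $N\to\infty$ would give $\lambda\le C\lambda^\theta$, which fails for small $\lambda$.
\end{remark}

\section{Pointwise convergence and return times}\label{s:pointwise}

In this section $J\ge1$, $K\ge0$, and $k:=J+K-2\ge0$. The integers $a_j$ are still distinct and nonzero. We allow $T$ to be non-invertible when all the $a_j$ are positive.

\subsection{An estimate that is uniform in the second system}

Let $\Gamma_K$ be the set of sequences
\[
\gamma(n)=\int\prod_{i=0}^Kg_i\circ S^{in}\,d\nu\qquad(n\in\N)\, ,
\]
where $(Y,\nu,S)$ is any measure-preserving system and $g_0,\dots,g_K$ are $1$-bounded. Define
\[
U_N(x):=\sup_{\gamma\in\Gamma_K}\Big|\E_{n\in[N]}\,\gamma(n)\prod_{j=1}^Jf_j(T^{a_jn}x)\Big|\, .
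\]
For $K=0$ this is $|A_N(x)|$. The set $\Gamma_1$ contains every sequence $e(nt)$, as one sees from circle rotations. For any $K$, choosing $g_0$ by duality shows that
\begin{equation}\label{dual}
\Big\lVert\E_{n\in[N]}\prod_{j=1}^Jf_j(T^{a_jn}x)\prod_{i=1}^Kg_i\circ S^{in}\Big\rVert_{L^1(\nu)}\le U_N(x)\, .
\end{equation}

\begin{theorem}\label{t:uniform}
If $f_1,\dots,f_J$ are $1$-bounded, then $U_N$ is measurable and
\[
\int U_N\,d\mu\le\big(2k+256\max_j|a_j|\big)\,D_N^k(f_1)\, .
\]
\end{theorem}

\begin{proof}
The sequence $\gamma$ depends only on the law of the stationary process $((g_i\circ S^n)_i)_{n\ge0}$. This process has a two-sided stationary extension by Kolmogorov's theorem, so we may take $S$ to be invertible. The same argument lets us take $T$ to be invertible when the $a_j$ are positive.

Since subsets of $\C^N$ are separable, the supremum defining $U_N$ may be restricted to a countable family $\gamma_1,\gamma_2,\dots$ that does not depend on $x$. Thus $U_N$ is measurable. By monotone convergence, it suffices to bound the integral of the maximum over $\gamma_1,\dots,\gamma_r$. Passing to a product, we may assume that these come from functions $g_{s,i}$, $s\in[r]$, on a single system $(Y,\nu,S)$.

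Let $s(x)$ be the first index attaining the maximum, and put $G_i(x,y):=g_{s(x),i}(y)$. Multiply $G_0$ by the unimodular function of $x$ that removes the absolute value. After substituting $T^{-a_1n}x$ for $x$, the integral of the maximum becomes
\[
\E_{n\in[N]}\iint f_1(x)\prod_{j=2}^Jf_j\big(T^{-(a_1-a_j)n}x\big)\prod_{i=0}^KG_i\big(T^{-a_1n}x,S^{in}y\big)\,d\mu(x)\,d\nu(y)\, .
\]
Apply Proposition \ref{p:key} on $X\times Y$, with $T\times\mathrm{id}$ in place of $T$ and $f(x,y)=f_1(x)$. The $k+2$ transformations are $T^{a_1-a_j}\times\mathrm{id}$ for $2\le j\le J$, and $T^{a_1}\times S^{-i}$ for $0\le i\le K$.
\end{proof}

\subsection{Application to Wiener-Wintner systems}

We write $\mathcal Z_r$ for the $r$-th Host-Kra-Ziegler factor of an ergodic system \cite{HK,Zie}.

\begin{definition}[cf.\ {\cite[\S3.1]{AFM}}]
A bounded function $f$ is a \emph{WW function of order $r$} if, for some $\alpha>0$,
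\[
\E_{h\in[H]^{r-1}}\,w_N(\Delta_hf)^{2/3}=O(N^{-\alpha})\, .
\]
An ergodic system is a \emph{WW system of order $r$} if a set of such functions is dense in $L^2(\mathcal Z_r)^\perp$.
\end{definition}

The definitions in \cite{AFM} fix $\alpha$ and use an $L^p$-norm, $p\ge1$, in $w_N$. Every function or system satisfying those definitions also satisfies this one.

\begin{theorem}\label{t:pointwise}
Let $f_1,\dots,f_J$ be bounded, and suppose that $f_1$ is an $L^1$-limit of WW functions of order $J+K-1$. Then there is a set $X'$ of full measure such that, for each $x\in X'$:
\begin{enumerate}
\item $U_N(x)\to0$;
\item for every system $(Y,\nu,S)$ and all $g_1,\dots,g_K\in L^\infty(\nu)$,
\[
\lim_{N\to\infty}\frac1N\sum_{n=1}^N\prod_{j=1}^Jf_j(T^{a_jn}x)\prod_{i=1}^Kg_i(S^{in}y)=0\quad\text{for $\nu$-a.e.\ }y\, .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We may normalize the functions to be $1$-bounded. Suppose first that $f_1$ is itself a WW function. Theorem \ref{t:uniform} gives $\int U_N\,d\mu=O(N^{-\sigma})$ for some $\sigma>0$. Fix an integer $q>1/\sigma$. Then $\sum_mU_{m^q}(x)<\infty$ on a set of full measure. For $x$ in this set, (1) holds along $N=m^q$. So does (2), because the $L^1(\nu)$-norms of the averages are summable along this sequence by \eqref{dual}. For $m^q\le N<(m+1)^q$, the averages of a $1$-bounded sequence over $[N]$ and over $[m^q]$ differ by at most $2((1+1/m)^q-1)$. Hence (1) and (2) hold along all $N$.

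In general, take WW functions $f^{(s)}\to f_1$ in $L^1$. By Birkhoff's theorem, the limit
\[
\rho_s(x):=\lim_{N\to\infty}\E_{n\in[N]}\,|f_1-f^{(s)}|(T^{a_1n}x)
\]
exists a.e., and $\int\rho_s\,d\mu=\lVert f_1-f^{(s)}\rVert_1$. Thus $\inf_s\rho_s=0$ a.e. Let $X'$ be the set where this holds and where (1) and (2) hold for every $f^{(s)}$. For $x\in X'$, comparison with $f^{(s)}$ bounds the upper limit of the modulus in (1), and in (2) for $\nu$-a.e.\ $y$, by $\rho_s(x)$ for every $s$.
\end{proof}

The first part of the next corollary uses two published theorems, as does its proof in \cite{AFM}. By Host and Kra \cite{HK}, the factor $\mathcal Z_r$ of an invertible ergodic system is an inverse limit of $r$-step nilsystems. By Leibman \cite{Lei}, the averages \eqref{avg} of continuous functions on a nilsystem converge at every point.

\begin{corollary}\label{c:systems}
Let $(X,\mathcal F,\mu,T)$ be a WW system of order $r$, and let $f_1,\dots,f_J\in L^\infty(\mu)$.
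\begin{enumerate}
\item If $r=J-1$ and $T$ is invertible, then $A_N$ converges a.e. Its limit is unchanged when each $f_j$ is replaced by $\E(f_j|\mathcal Z_r)$.
\item If $r=J$ and some $f_j$ lies in $L^2(\mathcal Z_r)^\perp$, then
\[
\lim_{N\to\infty}\sup_t\Big|\E_{n\in[N]}\,e(nt)\prod_{j=1}^Jf_j(T^{a_jn}x)\Big|=0\quad\text{for $\mu$-a.e.\ }x\, .
\]
\item If $r=J+K-1$ and some $f_j$ lies in $L^2(\mathcal Z_r)^\perp$, then the return times statement (2) of Theorem \ref{t:pointwise} holds on a set of full measure that is independent of the second system.
\end{enumerate}
\end{corollary}

\begin{proof}
After relabeling, (3) follows from Theorem \ref{t:pointwise}, and (2) follows from its case $K=1$.

For (1), assume that the $f_j$ are $1$-bounded. Replacing them one at a time by $\E(f_j|\mathcal Z_r)$ changes $A_N$ by a sum of $J$ averages. Each of these contains a function in $L^2(\mathcal Z_r)^\perp$, so it tends to $0$ a.e.\ by Theorem \ref{t:pointwise} with $K=0$. We may therefore assume that the $f_j$ are $\mathcal Z_r$-measurable.

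Given $\varepsilon>0$, the theorem of Host and Kra provides $1$-bounded continuous functions $f_j'$ on a common nilsystem factor with $\lVert f_j-f_j'\rVert_1<\varepsilon$. Their averages $A_N'$ converge by Leibman's theorem, and Birkhoff's theorem gives $\int\limsup_N|A_N-A_N'|\,d\mu\le J\varepsilon$. As $\varepsilon$ is arbitrary, $(A_N)$ is a.e.\ a Cauchy sequence.
\end{proof}

\begin{remark}
Theorem \ref{t:pointwise} contains \cite[Lemma 5.9 and Theorem 8.1]{AFM}. Parts (1) and (3) of Corollary \ref{c:systems} contain \cite[Corollaries 5.13 and 8.3]{AFM}. Part (2) corresponds to \cite[Theorem 5.15]{AFM}, which is printed with $\mathcal Z_{J-1}$ although its proof uses $\mathcal Z_J$. The index $J$ is necessary. For irrational $\tau$, the map $T(x,y)=(x+\tau,y+x)$ on $(\R/\Z)^2$ is a $2$-step nilsystem, and hence a WW system of order $2$. The functions $f_1=e(4y)$ and $f_2=e(-y)$ are orthogonal to $L^2(\mathcal Z_1)$, yet $f_1\circ T^n\cdot f_2\circ T^{2n}=e(3y+n(2x-\tau))$.
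\end{remark}

\begin{thebibliography}{99}

\bibitem{Assani} I. Assani, \emph{Wiener-Wintner dynamical systems}, Ergodic Theory Dynam. Systems \textbf{23} (2003), 1637--1654.

\bibitem{AFM} I. Assani, J. Folks, and R. Moore, \emph{Higher order Wiener-Wintner systems: examples and applications}, arXiv:2402.17094.

\bibitem{Bou} J. Bourgain, \emph{Double recurrence and almost sure convergence}, J. Reine Angew. Math. \textbf{404} (1990), 140--161.

\bibitem{Folks} J. Folks, \emph{More stability and convergence results for higher-order Wiener-Wintner systems}, arXiv:2510.19082.

\bibitem{Fur} H. Furstenberg, \emph{Ergodic behavior of diagonal measures and a theorem of Szemer\'edi on arithmetic progressions}, J. Analyse Math. \textbf{31} (1977), 204--256.

\bibitem{Gow} W. T. Gowers, \emph{A new proof of Szemer\'edi's theorem}, Geom. Funct. Anal. \textbf{11} (2001), 465--588.

\bibitem{GT} B. Green and T. Tao, \emph{Linear equations in primes}, Ann. of Math. (2) \textbf{171} (2010), 1753--1850.

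\bibitem{Host} B. Host, \emph{Ergodic seminorms for commuting transformations and applications}, Studia Math. \textbf{195} (2009), 31--49.

\bibitem{HK} B. Host and B. Kra, \emph{Nonconventional ergodic averages and nilmanifolds}, Ann. of Math. (2) \textbf{161} (2005), 397--488.

\bibitem{Lei} A. Leibman, \emph{Pointwise convergence of ergodic averages for polynomial sequences of translations on a nilmanifold}, Ergodic Theory Dynam. Systems \textbf{25} (2005), 201--213.

\bibitem{OAI} OpenAI, \emph{Pointwise multiple ergodic averages for mixing transformations}, preprint, October 2026, \texttt{github.com/openai/math}.

\bibitem{Tao} T. Tao, \emph{Norm convergence of multiple ergodic averages for commuting transformations}, Ergodic Theory Dynam. Systems \textbf{28} (2008), 657--688.

\bibitem{Zie} T. Ziegler, \emph{Universal characteristic factors and Furstenberg averages}, J. Amer. Math. Soc. \textbf{20} (2007), 53--97.

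\bibitem{Zyg} A. Zygmund, \emph{Trigonometric Series}, 2nd ed., Cambridge University Press, 1959.

\end{thebibliography}

\end{document}
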